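\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amscd}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\Aa{{\mathcal A}}
\def\Ca{{\mathcal C}}
\def\Da{{\mathcal D}}
\def\Fa{{\mathcal F}}
\def\La{{\mathcal L}}
\def\Oa{{\mathcal O}}
\def\Sa{{\mathcal S}}
\def\ee{{\mathbf e}}
\def\Sol{{\mathcal S}ol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Bilateral series and Fourier--Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borisov and Horja that
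identifies the analytic continuation of GKZ Gamma series across a wall
of the secondary fan with a Fourier--Mukai transform in $K$--theory.
Summing the Gamma series in the direction normal to the wall gives one
bilateral series, which serves both chambers. By Liouville's theorem it
is a trigonometric polynomial, and its monomials correspond to line
bundles fixed by the transform. The proof uses no Mellin--Barnes
integrals, no residues and no comparison of twisted sectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a lattice generated by a set $\Aa=\{v_1,\ldots,v_n\}$ on
which some homomorphism $N\to\ZZ$ takes the constant value $1$. Put
$\LL=\{l\in\ZZ^n:\sum l_jv_j=0\}$ and fix $\beta\in N$. The
{\it GKZ system} for a function $\Phi(z_1,\ldots,z_n)$ is
$$
\partial^{l^+}\Phi=\partial^{l^-}\Phi\quad(l\in\LL),\qquad
\sum_{j=1}^n v_jz_j\partial_j\Phi=\beta\,\Phi,
$$
where $\partial_j=\partial/\partial z_j$ and $l_j^\pm=\max(\pm l_j,0)$.
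Gelfand, Kapranov and Zelevinsky \cite{GKZ1} solved it by Gamma series
on domains $U_\Sigma$, one for each fan $\Sigma$ induced by a regular
triangulation of $\Aa$.

Such a fan also defines a toric Deligne--Mumford stack $\PP_\Sigma$
\cite{BCS}. Borisov and Horja \cite{BH2} assembled the Gamma series
into a function $\Xi_\Sigma:U_\Sigma\to K_0(\PP_\Sigma,\CC)$, which
gives a mirror symmetry map $MS_\Sigma(f)=f\circ\Xi_\Sigma$. If
$\Sigma_+$ and $\Sigma_-$ are joined by an edge of the secondary
polytope, the two stacks have a common weighted blowup
$f_\pm:\PP_{\hat\Sigma}\to\PP_{\Sigma_\pm}$. Set $FM=(f_+)_*(f_-)^*$.
Their main result \cite[theorem 5.4]{BH2} is that the square
\begin{equation}\label{eq:main}
\begin{CD}
K_0(\PP_{\Sigma_+},\CC)^\vee @>{MS_+}>> \Sol(U_+)\\
@V{FM^\vee}VV @VV{MB}V\\
K_0(\PP_{\Sigma_-},\CC)^\vee @>{MS_-}>> \Sol(U_-)
\end{CD}
\end{equation}
commutes, where $MB$ is analytic continuation along a prescribed path.
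We reprove this for all $\Aa$, all $\beta\in N$ and all edges
(theorem \ref{thm:main}).

The original proof splits the series into essential and non-essential
parts and follows the twisted sectors through the modification. It then
evaluates Mellin--Barnes integrals with multiple poles, and compares
the answer with a contour integral formula for $FM$. Coates, Iritani and
Jiang \cite{CIJ} reduced the calculation to simple poles by equivariant
localization, working formally in all variables but one. Han \cite{Han}
used a similar reduction for the better behaved GKZ system. Aleshkin and
Liu \cite{AL}, following Hori and Romo \cite{HR}, obtained wall-crossing
for central charges from multidimensional Mellin--Barnes integrals.
There the grade restriction rule of Herbst, Hori and Page \cite{HHP}
appears as a convergence condition. All these arguments rest on an
integral representation and on the evaluation of its residues.

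The argument below never computes a connection coefficient. Section
\ref{sec:gamma} recalls the Gamma series. In section \ref{sec:ac} we sum
its terms along the relation $h\in\LL$ normal to the wall. The two halves
of this bilateral sum converge on opposite sides of the wall, and an
ordinary differential equation continues both across it. Each half
vanishes in the $K$--theory of the opposite side, so their sum $W$
represents both Gamma series at once. Liouville's theorem shows that $W$
is a polynomial of bounded degree in the direction $h$, and Gronwall's
inequality controls the summation in the other directions. In section
\ref{sec:fm} we check that $FM$ fixes such polynomials, which proves the
theorem. Two estimates for the Gamma function are proved in the appendix.

Two of the ingredients have precedents. Golyshev and Mellit \cite{GM}
observed that a balanced product of reciprocal Gamma functions is of
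Paley--Wiener type, and derived from this the monodromy of irreducible
hypergeometric equations in one variable. Zudilin \cite[section 3]{Z}
continued the bilateral sum through its two halves and showed that it has
a finite Fourier expansion. Proposition \ref{prop:W}\,$ii)$ is a version
of their observation. Lemma \ref{lemma:window} belongs to the known
comparison of $FM$ with grade restriction, see Kawamata \cite{Ka} and
Coates, Iritani, Jiang and Segal \cite[section 5]{CIJS}. We include
proofs of both. What we add is the way of combining them, through
proposition \ref{prop:W}\,$i)$ and $iii)$, for any number of variables
and for resonant parameters. No result of \cite{BH2} is used. Apart from
textbook material, we quote only the presentation of $K_0(\PP_\Sigma)$
and the description of the edges of the secondary polytope.

{\it Notation.} For $J\subset\{1,\ldots,n\}$, we write $J\in\Sigma$ if
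the $v_j$, $j\in J$, generate the rays of a cone of $\Sigma$. On $\CC^n$
we use the standard bilinear form $\langle\,,\rangle$ and the Euclidean
norm. We put $\ee(\lambda)=(e^{2\pi i\lambda_j})_j$. Functions of $z$
are regarded as functions of $\zeta=(\log z_j)_j$, so that
$z^\lambda=e^{\langle\zeta,\lambda\rangle}$, and we always write
$u=-\re\zeta$.

\section{Gamma series with values in $K$--theory}\label{sec:gamma}

The stack $\PP_\Sigma$ is the quotient of
$X_\Sigma=\{x\in\CC^n:\{j:x_j=0\}\in\Sigma\}$ by $G=\LL\otimes\CC^*$.
Let $\La_j$ be the line bundle of the (possibly empty) divisor $x_j=0$,
and let $R_j$ be its class. By \cite[theorem 4.10 and lemma 5.1]{BH1},
the algebra $K_\Sigma:=K_0(\PP_\Sigma,\CC)$ is generated by the
$R_j^{\pm1}$ subject to
\begin{equation}\label{eq:rel}
\prod_{j=1}^nR_j^{\chi(v_j)}=1\quad(\chi\in{\rm Hom}(N,\ZZ)),\qquad
\prod_{j\in J}(1-R_j)=0\quad(J\notin\Sigma),
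\end{equation}
and the solutions of (\ref{eq:rel}) in $(\CC^*)^n$ form a finite set
$Y_\Sigma$ of tuples of roots of unity. Thus $K_\Sigma$ is a direct sum
of finite dimensional local algebras $K_{\Sigma,r}$, $r\in Y_\Sigma$. In
$K_{\Sigma,r}$ we have $R_j=r_je^{2\pi iD_j}$ for unique nilpotent
elements $D_j$, and $\sum D_jv_j=0$.

Let $E=\{\gamma\in\RR^n:\sum\gamma_jv_j=\beta\}$, and let
$E_1\subset\CC^n$ consist of the points at distance at most $1$ from
$E$. For $\gamma\in E$ and a function $\varphi(\lambda)$ analytic near
$\gamma$ in $\CC^n$, Taylor expansion defines
$$
[\varphi]_\gamma:=\varphi(\gamma+D)\in K_{\Sigma,\ee(\gamma)}
\subset K_\Sigma .
$$
We set $[\varphi]_\gamma=0$ if $\ee(\gamma)\notin Y_\Sigma$. This
operation is linear and multiplicative, and
$[\varphi(\lambda+l)]_\gamma=[\varphi]_{\gamma+l}$ for $l\in\LL$. For a
Laurent polynomial $\psi$, the class $[\psi\circ\ee]_\gamma$ is the
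component of $\psi(R)$ at $\ee(\gamma)$. Fix a norm on $K_\Sigma$. For
entire $\varphi$, Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
\|[\varphi]_\gamma\|\le C\max_{\|\lambda-\gamma\|\le1}|\varphi(\lambda)|,
\end{equation}
with $C$ independent of $\varphi$ and $\gamma$.

\begin{lemma}\label{lemma:zero}
Let $\gamma\in E$ and $J\notin\Sigma$. Suppose that an entire function
$\varphi$ vanishes on the hyperplane $\lambda_j=\gamma_j$ whenever
$j\in J$ and $\gamma_j\in\ZZ$. Then $[\varphi]_\gamma=0$.
\end{lemma}

\begin{proof}
Near $\gamma$, the function $\varphi$ is divisible by
$\prod_{j\in J}(1-e^{2\pi i\lambda_j})$. Now use (\ref{eq:rel}).
\end{proof}

\begin{definition}
The {\it Gamma series} of $\Sigma$ is
$$
\Xi_\Sigma:=\sum_{\gamma\in E}[z^\lambda g(\lambda)]_\gamma,
\qquad\text{where}\quad
g(\lambda):=\prod_{j=1}^n\frac1{\Gamma(1+\lambda_j)}.
$$
\end{definition}

This is the series $\Xi_\Sigma(z,{\mathcal R})(1)$ of
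\cite[section 3]{BH2}: to choose $\gamma$ is to choose a twisted sector
together with branches $\gamma_j+D_j$ of $\frac1{2\pi i}\log R_j$.

Put $\Supp\gamma=\{j:\gamma_j\notin\ZZ_{\ge0}\}$ and
$\Sa_\Sigma=\{\gamma\in E:\Supp\gamma\in\Sigma\}$. By lemma
\ref{lemma:zero} with $J=\Supp\gamma$, only the points of $\Sa_\Sigma$
contribute to $\Xi_\Sigma$. Their coordinates are rational with a common
denominator, because $\ee(\Sa_\Sigma)\subset Y_\Sigma$.

For a maximal cone $\sigma\in\Sigma$, let
$\Ca_\sigma=\{l\in\LL\otimes\RR:l_j\ge0\text{ for }j\notin\sigma\}$. The
chamber of $\Sigma$ in the secondary fan is the $n$--dimensional cone
$\Ca_\Sigma^\vee=\bigcap_\sigma\Ca_\sigma^\vee\subset\RR^n$. Let $\Da$
be a face of this chamber, possibly the whole chamber. For $T>0$, we
denote by $\Da(T)$ the set of points of $\Da$ at distance greater than
$T$ from its relative boundary. It contains a translate of $\Da$.

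\begin{lemma}\label{lemma:depth}
Let $\bar\gamma$ be the orthogonal projection of $\gamma$ to the span of
$\Da$. There is a constant $C$ such that
$$
\langle w,\gamma\rangle\ge T\|\bar\gamma\|-C(\|w\|+T)
\qquad\text{for all }w\in\Da(T),\ \gamma\in\Sa_\Sigma .
$$
\end{lemma}

\begin{proof}
For each maximal cone $\sigma$, let $\gamma^\sigma$ be the point of $E$
whose coordinates outside $\sigma$ are zero. Let
$C=\max\|\gamma^\sigma\|$. If $\Supp\gamma\subset\sigma$, then
$\gamma-\gamma^\sigma\in\Ca_\sigma$. Hence
$\langle w',\gamma\rangle\ge-C\|w'\|$ for all $w'\in\Da$. Take
$w'=w-T\bar\gamma/\|\bar\gamma\|$, or $w'=w$ if $\bar\gamma=0$.
\end{proof}

\begin{proposition}\label{prop:conv}
For large $T$, the series $\Xi_\Sigma$ converges absolutely and locally
uniformly where $u\in\Ca_\Sigma^\vee(T)$. Its sum solves the GKZ system.
\end{proposition}

\begin{proof}
Let $C_0$ be the constant of lemma \ref{lemma:hankel}. By that lemma and
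(\ref{eq:cauchy}), the term indexed by $\gamma\in\Sa_\Sigma$ is
$O(e^{-\langle u,\gamma\rangle+C_0\|\gamma\|})$, locally uniformly in
$\zeta$. By lemma \ref{lemma:depth} this is $O(e^{-(T-C_0)\|\gamma\|})$,
so any $T>C_0$ will do.

The operator $\partial_j$ acts on $z^\lambda g(\lambda)$ by lowering
$\lambda_j$ by $1$. Therefore
$\partial^{l^+}[z^\lambda g]_{\gamma+l}=\partial^{l^-}[z^\lambda g]_\gamma$,
which gives the binomial equations. The linear equations hold term by
term, since $\sum(\gamma_j+D_j)v_j=\beta$.
\end{proof}

We may therefore fix a vector $c_\Sigma$ such that this convergence
holds on
$$
U_\Sigma:=\{\zeta:\ u-c_\Sigma\in{\rm int}\,\Ca_\Sigma^\vee,\ \
|\im\zeta_j|<\pi\text{ for all }j\}.
$$
The map $MS_\Sigma:K_\Sigma^\vee\to\Sol(U_\Sigma)$ sends $f$ to
$f\circ\Xi_\Sigma$.

\section{Analytic Continuation of Bilateral Series}\label{sec:ac}

Let $\Sigma_+$ and $\Sigma_-$ be joined by an edge of the secondary
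polytope. We shorten the index $\Sigma_\pm$ to $\pm$, and write
$[\varphi]_\gamma^\pm$ for classes in $K_\pm$. By
\cite[chapter 7, theorem 2.10]{GKZ2}, the fans differ by a modification
along a circuit $I$. Let $h\in\LL$ be the primitive relation supported
on $I$, and let $I_\pm=\{j:\pm h_j>0\}$. With the right choice of sign
of $h$, the modification replaces the maximal cones
$\Fa\cup I\setminus\{j\}$, $j\in I_+$, of $\Sigma_+$ by the cones
$\Fa\cup I\setminus\{j\}$, $j\in I_-$. Here $\Fa$ runs over a nonempty
family of sets disjoint from $I$.

In particular $I_\mp\in\Sigma_\pm$. The vector
$$
\hat v:=\sum h_j^+v_j=\sum h_j^-v_j
$$
is in the relative interior of both the cone spanned by $I_+$ and the
cone spanned by $I_-$. It follows that $I_\pm\notin\Sigma_\pm$. The
chamber $\Ca_\pm^\vee$ lies in the half-space
$\pm\langle u,h\rangle\ge0$, and the two chambers share a facet
$\tilde\Ca$, the {\it wall}, which spans $h^\perp$. Since $\sum h_j=0$,
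we can set
$$
H:=\sum h_j^+=\sum h_j^-,\qquad
\rho:=\prod_{j\in I}|h_j|^{h_j},\qquad
\tau:=\langle\zeta,h\rangle .
$$
The continuation will take place over the strip
$$
\Pi:=\{\tau\in\CC:\ -2\pi<\im\tau-\pi H<0\}.
$$

Formally, the bilateral series
$\sum_{m\in\ZZ}z^{\lambda+mh}g(\lambda+mh)$ equals
$z^\lambda(\phi_++\phi_-)$, where
$$
\phi_+(\tau,\lambda):=\sum_{m\ge0}g(\lambda+mh)e^{m\tau},\qquad
\phi_-(\tau,\lambda):=\sum_{m<0}g(\lambda+mh)e^{m\tau}.
$$
By lemma \ref{lemma:stirling}, $\phi_\pm$ converges locally uniformly on
$\Pi_\pm\times\CC^n$, where
$$
\Pi_+:=\{\tau\in\Pi:\re\tau<\log\rho\},\qquad
\Pi_-:=\{\tau\in\Pi:\re\tau>\log\rho\}.
$$

\begin{proposition}\label{prop:W}
\

i) The functions $\phi_\pm$ extend analytically to $\Pi\times\CC^n$. For
each compact set $Q\subset\Pi$ there is a constant $C_Q>0$ such that
$$
|\phi_\pm(\tau,\lambda)|\le e^{C_Q(1+\|\lambda\|)}
\qquad\text{on }Q\times E_1 .
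$$

ii) For $\tau\in\Pi$, put $W(\zeta,\lambda):=z^\lambda(\phi_++\phi_-)$.
Then $W(\zeta,\lambda+sh)$, as a function of $s\in\CC$, is a polynomial
in $e^{2\pi is}$ of degree less than $H$.

iii) For $\gamma\in E$ and $\tau\in\Pi_\pm$, we have
$$
[W]^\pm_\gamma=\sum_{m\in\ZZ}[z^\lambda g(\lambda)]^\pm_{\gamma+mh}.
$$
\end{proposition}

\begin{proof}
$i)$ Consider the polynomials
$$
P_\pm(x):=\prod_{j\in I_\pm}\prod_{k=0}^{|h_j|-1}(\lambda_j+h_jx-k),
$$
which have total degree $H$ in $(x,\lambda)$. The functional equation of
$\Gamma$ gives
$$
P_+(m+1)\,g(\lambda+(m+1)h)=g(\lambda+mh-h^-)=P_-(m)\,g(\lambda+mh).
$$
Hence $(P_+(\partial_\tau)-e^\tau P_-(\partial_\tau))\phi_\pm$ telescopes
to $\pm P_+(0)g(\lambda)$, which does not depend on $\tau$. The
coefficient of $\partial_\tau^H$ in this operator is a nonzero constant
times $1-(-1)^He^\tau/\rho$, so it has no zero in $\Pi$. Differentiating
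once more, we get
$$
\partial_\tau^{H+1}\phi_\pm=\sum_{k=0}^Ha_k(\tau,\lambda)\,
\partial_\tau^k\phi_\pm ,
$$
where $a_k$ is a polynomial in $\lambda$ of degree at most $H+1-k$, with
coefficients analytic on $\Pi$. The strip is simply connected, so the
solutions $\phi_\pm$ of this linear equation extend to $\Pi\times\CC^n$.

Now let $\lambda\in E_1$ and $M=1+\|\lambda\|$, and form the vectors
$V_\pm=(M^{-k}\partial_\tau^k\phi_\pm)_{0\le k\le H}$. By the bound on
the degree of $a_k$, on any compact subset of $\Pi$ we have
$$
\|\partial_\tau V_\pm\|\le CM\|V_\pm\|,
$$
with $C$ independent of $\lambda$. Fix points $\tau_\pm\in\Pi_\pm$ with
$\mp\re\tau_\pm>C_0\|h\|$. Lemma \ref{lemma:hankel} gives
$|g(\lambda+mh)|\le e^{C_0(M+|m|\|h\|)}$, so
$\|V_\pm(\tau_\pm)\|=O(e^{C_0M})$. Gronwall's inequality, applied on the
segments from $\tau_\pm$ to the points of $Q$, yields the estimate.

$ii)$ Replacing $\lambda$ by $\lambda+h$ removes the term
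$z^\lambda g(\lambda)$ from $z^\lambda\phi_+$ and adds it to
$z^\lambda\phi_-$. Both identities persist under continuation, so $W$ is
invariant under this shift. Thus
$W(\zeta,\lambda+sh)=z^\lambda\sum_{k\in\ZZ}b_k(\tau,\lambda)t^k$, where
$t=e^{2\pi is}$ and the coefficients
$$
b_k=\int_0^1e^{s(\tau-2\pi ik)}(\phi_++\phi_-)(\tau,\lambda+sh)\,ds
$$
are analytic on $\Pi\times\CC^n$. We must show that $b_k=0$ unless
$0\le k<H$. By the identity theorem, we may assume that
$\tau=\log\rho+i\theta$ with $\theta$ real, and that
$\kappa(\lambda)>1$ in the notation of lemma \ref{lemma:stirling}.

Note that $\kappa(\lambda+sh)=\kappa(\lambda)$. By that lemma, the series
$\phi_\pm(\,\cdot\,,\lambda+sh)$ converge uniformly on the closures of
$\Pi_\pm$. By continuity, both represent their continuations at our
point $\tau$. The same lemma now gives
$$
|z^{-\lambda}W(\zeta,\lambda+sh)|\le
\sum_{m\in\ZZ}\big|e^{(s+m)\tau}g(\lambda+(s+m)h)\big|
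\le Ce^{\pi H|\im s|-\theta\im s}
$$
for all $s\in\CC$. As $t\to0$, the right side is
$C|t|^{(\theta-\pi H)/2\pi}=o(|t|^{-1})$. As $t\to\infty$, it is
$C|t|^{(\theta+\pi H)/2\pi}=o(|t|^H)$. So the singularity at $t=0$ is
removable, and Liouville's theorem finishes the proof.

$iii)$ Take the upper sign. Neither side changes when $\gamma$ is moved
by $\ZZ h$, so we may assume that $\gamma_j<0$ for all $j\in I_+$. Then,
for $m<0$, the function $g(\lambda+mh)$ vanishes on each hyperplane
$\lambda_j=\gamma_j$ with $j\in I_+$ and $\gamma_j\in\ZZ$. So does
$\phi_-$, first for $\tau\in\Pi_-$ and then, by continuation, for all
$\tau\in\Pi$. Since $I_+\notin\Sigma_+$, lemma \ref{lemma:zero} removes
$\phi_-$ from the left side and the terms with $m<0$ from the right
side. What remains is the definition of $\phi_+$, to which
$[\,\cdot\,]^+_\gamma$ applies term by term by (\ref{eq:cauchy}).

For the lower sign, make $\gamma_j<0$ for all $j\in I_-$. The same
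argument then removes $\phi_+$ and the terms with $m\ge0$.
\end{proof}

It remains to sum in the other directions. From now on, a bar denotes
the orthogonal projection to $h^\perp$.

\begin{corollary}\label{cor:sum}
Let $Q\subset\Pi$ be compact and let $T>C_Q$. The series
$$
\tilde\Xi_\pm:=\sum_{\gamma\in E/\ZZ h}[W]_\gamma^\pm
$$
converge absolutely and locally uniformly on the open set
$$
\Omega:=\{\zeta:\ \tau\in{\rm int}\,Q,\ \ \bar u\in\tilde\Ca(T)\}.
$$
We have $\tilde\Xi_\pm=\Xi_\pm$ at the points of $\Omega\cap U_\pm$ with
$\tau\in\Pi_\pm$.
\end{corollary}

\begin{proof}
By proposition \ref{prop:W}\,$iii)$ and the identity theorem, only the
cosets that meet $\Sa_\pm$ contribute. In each of them choose $\gamma$
with $\|\gamma-\bar\gamma\|\le\|h\|$. These points lie in a lattice. The
inequality of lemma \ref{lemma:depth} for $\Da=\tilde\Ca$ holds for
them, since it is invariant under $\gamma\mapsto\gamma+h$. Together with
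(\ref{eq:cauchy}) and proposition \ref{prop:W}\,$i)$, it gives
$$
\|[W]^\pm_\gamma\|
=O\big(e^{-\langle\bar u,\gamma\rangle+C_Q\|\gamma\|}\big)
=O\big(e^{-(T-C_Q)\|\gamma\|}\big),
$$
locally uniformly on $\Omega$. This proves convergence. The last claim
is the sum of the identities $iii)$ over all cosets.
\end{proof}

\begin{definition}\label{def:path}
Fix $\alpha\in(-\pi,\pi)^n$ with $-2\pi<\langle\alpha,h\rangle-\pi H<0$.
Let $w\in\tilde\Ca(T)$, with $T$ sufficiently large. The operator $MB$
is analytic continuation along the path
$$
\zeta(a)=-(w+ah)+i\alpha,\qquad a\in\RR,
$$
from a point in $U_+$ to a point in $U_-$.
\end{definition}

These are the paths of \cite[section 4]{BH2}. Their direction is
condition A1) there, and the inequality on $\alpha$ is A3). The
requirement that $w$ lie deep inside the wall is imposed there through
A2) and the choice of the domain in lemma 4.12.

\begin{remark}
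The required depth $T$ has to depend on $\alpha$. Take $v_j=(1,j-1)$ for
$1\le j\le4$, $\beta=0$ and $h=(1,-2,1,0)$, with $\Sigma_+$ the finest
fan. The components of $\Xi_+$ include the logarithms of the ratios of
the roots of $z_1+z_2x+z_3x^2+z_4x^3$, which ramify along the
discriminant. In the coordinates $p=e^\tau$ and $q=z_2z_4/z_3^2$, the
discriminant has a branch $p=\frac14+\frac q8+O(q^2)$. Taking $q$ small
and positive imaginary, we find singular points with $\tau\in\Pi$ at
arbitrarily large depth. This remark is not used below.
\end{remark}

\section{Toric Birational Maps vs. Bilateral Series}\label{sec:fm}

The stacky fan $\hat\Sigma$ is the star subdivision of either fan
$\Sigma_\pm$ at $\hat v$, with $\hat v$ as the marked vector on its ray.
The stack $\PP_{\hat\Sigma}$ has one more homogeneous coordinate
$\hat x$, which is a section of a line bundle $\hat\La$ with class
$\hat R$. The weighted blowdowns
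$f_\pm:\PP_{\hat\Sigma}\to\PP_{\Sigma_\pm}$ are given by
\begin{equation}\label{eq:f}
f_\pm(x,\hat x)=\big(x_j\hat x^{h_j^\mp}\big)_{1\le j\le n}.
\end{equation}
This includes the cases where $I_+$ or $I_-$ has one element. The map
$FM=(f_+)_*(f_-)^*:K_-\to K_+$ is induced by the derived functors.

\begin{lemma}\label{lemma:window}
If $b\in\ZZ^n$ and $0\le\langle b,h\rangle<H$, then $FM(R^b)=R^b$.
\end{lemma}

\begin{proof}
Put $k=\langle b,h\rangle$. By (\ref{eq:f}) we have
$f_\pm^*R_j=R_j\hat R^{h_j^\mp}$, so $f_-^*R^b=\hat R^kf_+^*R^b$. By the
projection formula, it suffices to show that
$\hat x^k:\Oa\to{\bf R}(f_+)_*\hat\La^k$ is an isomorphism. We check
this on the atlas $X_+\subset\CC^n$. There $f_+$ is the restriction of
the map $[Z/\CC^*]\to\CC^n$ given by (\ref{eq:f}), where
$$
Z=\{(x,\hat x)\in\CC^{n+1}:x_j\ne0\text{ for some }j\in I_-\}
$$
and the action is given by the grading $\deg x_j=-h_j^-$,
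$\deg\hat x=1$. The direct images of $\hat\La^k$ correspond to the part
of degree $k$ of $H^*(Z,\Oa)$.

Take the \v{C}ech complex of the cover $\{x_j\ne0\}$, $j\in I_-$, and
augment it by $\CC[x,\hat x]$. The result is the tensor product of the
complexes $\CC[x_j]\to\CC[x_j^{\pm1}]$, $j\in I_-$, with the polynomial
ring in the other variables. Its cohomology is spanned by the monomials
in which every $x_j$, $j\in I_-$, has a negative exponent. These have
degree at least $H$. So in degree $k<H$ the higher cohomology of $\Oa_Z$
vanishes, and $H^0(Z,\Oa)$ agrees with $\CC[x,\hat x]$. As $k\ge0$, the
part of degree $k$ of this ring is freely generated by $\hat x^k$ over
the polynomial ring in the $x_j\hat x^{h_j^-}$.
\end{proof}

\begin{proposition}\label{prop:line}
Fix $\zeta$ with $\tau\in\Pi$. For every line $\ell\subset E$ parallel
to $h$, we have an equality of finite sums
$$
FM\Big(\sum_{\gamma\in\ell/\ZZ h}[W]^-_\gamma\Big)
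=\sum_{\gamma\in\ell/\ZZ h}[W]^+_\gamma .
$$
\end{proposition}

\begin{proof}
Complete the primitive vector $h$ to a basis of $\ZZ^n$, and let
$(s,\mu)\in\CC\times\CC^{n-1}$ be the coordinates of $\lambda$ in this
basis. Then $t=e^{2\pi is}$ and $q=\ee(\mu)$ are monomial coordinates on
$(\CC^*)^n$, and $\ee(\lambda)^b$ has degree $\langle b,h\rangle$ in
$t$. By proposition \ref{prop:W}\,$ii)$,
$$
W=\sum_{k=0}^{H-1}W_k(\mu)\,t^k
$$
with entire functions $W_k$. On $\ell$, the coordinates $\mu$ and $q$
take constant values $\mu_0$ and $q_0$. The map $\ee$ is a bijection
from $\ell/\ZZ h$ to the circle $q=q_0$, $|t|=1$. This circle contains
all the points of $Y_+\cup Y_-$ with $q=q_0$.

Let $\nu\ge\dim K_\pm$. By interpolation, choose polynomials $\psi_k(q)$
such that $\psi_k(\ee(\mu))-W_k(\mu)$ vanishes to order $\nu$ at
$\mu_0$, and $\psi_k$ vanishes to order $\nu$ at the other values of $q$
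on $Y_+\cup Y_-$. Put $\psi=\sum_{k=0}^{H-1}\psi_k(q)t^k$. Comparing
local components, we see that
$$
\sum_{\gamma\in\ell/\ZZ h}[W]^\pm_\gamma=\psi(R)\quad\text{in }K_\pm ,
$$
with the same Laurent polynomial $\psi$ for both signs. Lemma
\ref{lemma:window} applies to every monomial of $\psi$.
\end{proof}

\begin{theorem}[Borisov--Horja]\label{thm:main}
For every $\beta\in N$, the function $\Xi_+$ continues analytically
along the paths of definition \ref{def:path}, and its continuation is
$FM\circ\Xi_-$. Equivalently, $MB\circ MS_+=MS_-\circ FM^\vee$, so the
diagram {\rm(\ref{eq:main})} commutes.
\end{theorem}

\begin{proof}
Choose $A$ with $A\|h\|^2>|\log\rho|+|\langle c_\pm,h\rangle|$ for both
signs. Along the path, $\tau=-a\|h\|^2+i\langle\alpha,h\rangle$. This
does not depend on $w$, and it lies in $\Pi_\pm$ for $a=\pm A$. Let
$Q\subset\Pi$ be a compact neighborhood of its values for $|a|\le A$. If
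$T>C_Q$, then $\zeta(a)\in\Omega$ for $|a|\le A$.

Any facet of $\Ca_\pm^\vee$ other than the wall has an inner normal $l$
with $\bar l\ne0$, and $\langle w,l\rangle\ge T\|\bar l\|$. Hence, once
$T$ is large, $\zeta(\pm A)\in U_\pm$ for all $w\in\tilde\Ca(T)$. The
domains $U_\pm$ are convex, so we may take $\zeta(\pm A)$ as the
endpoints of the path.

By corollary \ref{cor:sum}, the functions $\tilde\Xi_\pm$ are analytic
on $\Omega$, and $\tilde\Xi_\pm=\Xi_\pm$ near $\zeta(\pm A)$. Summing
proposition \ref{prop:line} over all lines $\ell$ gives
$\tilde\Xi_+=FM\circ\tilde\Xi_-$ on $\Omega$. Thus $\tilde\Xi_+$ is
analytic along the path, equals $\Xi_+$ near its beginning, and equals
$FM\circ\Xi_-$ near its end.
\end{proof}

\section{Appendix: Estimates for Gamma Products}

\begin{lemma}\label{lemma:hankel}
There is a constant $C_0>0$ such that
$|g(\lambda)|\le e^{C_0(1+\|\lambda\|)}$ for all $\lambda\in E_1$.
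\end{lemma}

\begin{proof}
Let $M=1+\|\lambda\|$. After rescaling, Hankel's formula
\cite[\S12.22]{WW} reads
$$
\frac{M^{\lambda_j}}{\Gamma(1+\lambda_j)}
=\frac1{2\pi i}\int e^{Mx}x^{-\lambda_j-1}\,dx ,
$$
where the contour consists of the unit circle and the two sides of the
ray $(-\infty,-1]$. On the circle, the integrand is at most
$e^{(1+\pi)M}$ in absolute value. On the ray, it is at most
$e^{\pi M}(|x|e^{-|x|})^M/|x|\le e^{\pi M}e^{-|x|}$. So the right side
is bounded by $e^{5M}$, and
$|g(\lambda)|\le M^{-\re\sum\lambda_j}e^{5nM}$. Finally, $\sum\lambda_j$
is constant on $E$ by the hypothesis on $\Aa$, so it is bounded on $E_1$.
\end{proof}

\begin{lemma}\label{lemma:stirling}
Let $\kappa(\lambda)=\sum_{j\in I}(\re\lambda_j+\frac12)$. For $\lambda$
in a compact subset of $\CC^n$ and all $s\in\CC$, we have
$$
|g(\lambda+sh)|\le
C\,(1+|s|)^{-\kappa(\lambda)}\,\rho^{-\re s}\,e^{\pi H|\im s|}.
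$$
\end{lemma}

\begin{proof}
The claim is unchanged under $(h,s)\mapsto(-h,-s)$, so we may assume
that $\re s\ge0$. We may also assume that $|s|$ is large. Stirling's
formula \cite[\S13.6]{WW} states that
$\Gamma(x+c)\sim\sqrt{2\pi}\,(x/e)^xx^{c-1/2}$ as $x\to\infty$ with
$\re x\ge0$, uniformly for bounded $c$. Apply it with $x=|h_j|s$,
directly if $j\in I_+$, and after the reflection formula
$1/\Gamma(1+y)=-\Gamma(-y)\sin(\pi y)/\pi$ if $j\in I_-$. In both cases
$$
\frac1{|\Gamma(1+\lambda_j+h_js)|}\le
C\,\big|(|h_j|s/e)^{-h_js}\big|\;|s|^{-\re\lambda_j-1/2}\,
e^{\pi h_j^-|\im s|}.
$$
Multiply over $j\in I$. Since $\sum h_j=0$, the factors
$(|h_j|s/e)^{-h_js}$ have product $\rho^{-s}$. The factors of $g$ with
$j\notin I$ do not depend on $s$.
\end{proof}

\end{document}
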